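\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bN}{\mathbf N}
\newcommand{\R}{\mathbb R}
\newcommand{\tA}{\mathbb A}
\newcommand{\tB}{\mathbb B}
\newcommand{\tC}{\mathbb C}
\newcommand{\tD}{\mathbb D}
\newcommand{\tS}{\mathbb S}
\newcommand{\tI}{\mathbb I}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}
\title{Global Weak Solutions to the Three-dimensional Compressible Ericksen--Leslie System with General Leslie Stress}
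\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global existence of weak solutions to the compressible Ericksen--Leslie system in a bounded domain of $\R^3$, with the full Leslie stress, density-dependent Leslie coefficients, the one-constant elastic energy and the pressure $A\rho^\gamma$, $\gamma>3$. The director has unit length, and the initial data are only required to have finite energy. No smallness, symmetry or hemisphere condition is imposed. The elastic force is taken in the form $(\nabla\bd)^\top\bh$, where $\bh$ is the molecular field. We show that elastic energy which concentrates in the Ginzburg--Landau limit exerts no force on a viscous fluid. The density is shown to be compact by means of test functions which vary slowly along particle paths, in place of the effective viscous flux.
\end{abstract}

\begin{keyword}
Liquid crystals, compressible flows, Leslie stress, weak solutions, concentration-cancellation.
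\MSC[2020] 35Q35\sep 76A15\sep 76N10.
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper is concerned with global weak solutions of the Ericksen--Leslie equations \cite{Er,Le} for a compressible nematic liquid crystal filling a smooth bounded domain $\Omega\subset\R^3$:
\begin{align}
&\partial_t\rho+\dv(\rho\bv)=0,\label{mass}\\
&\partial_t(\rho\bv)+\dv(\rho\bv\otimes\bv)+\nabla P(\rho)=\dv\tS-(\nabla\bd)^\top\bh,\label{mom}\\
&\bh=\Delta\bd+|\nabla\bd|^2\bd,\qquad|\bd|=1,\label{dir}
\end{align}
with initial conditions
\begin{equation}\label{ic}
(\rho,\rho\bv,\bd)|_{t=0}=(\rho_0,\mathbf m_0,\bd_0),
\end{equation}
and boundary conditions
\begin{equation}\label{bc}
\bv=\mathbf 0,\quad\text{and either}\quad\mathbf n\cdot\nabla\bd=\mathbf 0\quad\text{or}\quad\bd=\bd_0\qquad\text{on }\partial\Omega.
\end{equation}
Here $\rho$ is the density, $\bv$ the velocity, $P(\rho)=A\rho^\gamma$ with $A>0$ the pressure, $\bd$ the director and $\bh$ the molecular field. The elastic constant has been scaled to one. Let $\tD$ and $\mathbb W$ be the symmetric and skew parts of $\nabla\bv=(\partial_jv_i)_{ij}$, and put $\dot\bd=\partial_t\bd+\bv\cdot\nabla\bd$ and $\bN=\dot\bd-\mathbb W\bd$. The system is closed by Leslie's relations
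\begin{equation}\label{leslie}
\begin{aligned}
\bh={}&\gamma_1\bN+\gamma_2\big(\tD\bd-(\bd\cdot\tD\bd)\bd\big),\qquad\gamma_1=\alpha_3-\alpha_2,\quad\gamma_2=\alpha_6-\alpha_5,\\
\tS={}&(\bd\cdot\tD\bd)(\alpha_0\tI+\alpha_1\bd\otimes\bd)+\alpha_2\bN\otimes\bd+\alpha_3\bd\otimes\bN+\alpha_4\tD\\
&+\alpha_5\tD\bd\otimes\bd+\alpha_6\bd\otimes\tD\bd+(\tr\tD)(\alpha_7\tI+\alpha_8\bd\otimes\bd).
\end{aligned}
\end{equation}
The $\alpha_i$ are bounded Lipschitz functions of $\rho\in[0,\infty)$. We assume only that the dissipation is strictly positive: for some $c>0$,
\begin{equation}\label{strict}
\tS:\tD+\bh\cdot\bN\ge c(|\tD|^2+|\bN|^2)
\end{equation}
for all $\rho\ge0$, $|\bd|=1$, $\bN\perp\bd$ and symmetric $\tD$. Parodi's relation is not needed. For smooth $\bd$ the elastic force is the divergence of the Ericksen stress:
\begin{equation}\label{cons}
(\nabla\bd)^\top\bh=\dv\Big(\nabla\bd\odot\nabla\bd-\frac12|\nabla\bd|^2\tI\Big),\qquad\nabla\bd\odot\nabla\bd=(\nabla\bd)^\top\nabla\bd.
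\end{equation}

Most of the large data theory deals with Lin's simplified model \cite{Lin}, in which $\tS$ is Newtonian and $\bh$ is a multiple of $\dot\bd$. With a Ginzburg--Landau penalty in place of the constraint $|\bd|=1$, weak solutions were constructed by Lin and Liu \cite{LL} for incompressible flows, and by Wang and Yu \cite{WY} and Liu and Qing \cite{LQ} for compressible flows. With the constraint, the incompressible problem in two dimensions was solved in \cite{LLW,Ho}, and Kortum \cite{Ko} proved the convergence of the penalized solutions.

In three dimensions the elastic energy can concentrate on curves. Jiang, Jiang and Wang \cite{JJW} excluded this by taking $\bd_0$ uniformly close to a constant, and obtained compressible flows with large energy and $|\bd|\le1$. Lin and Wang \cite{LW} and Lin, Lai and Wang \cite{LaiW} obtained unit directors, for incompressible and compressible flows respectively, when $\bd_0$ lies in a hemisphere. Kortum and Wang \cite{KW} treated axisymmetric incompressible flows without swirl. For general data, Lin and Wang \cite{LW} suggested that the limit equations may be coupled to moving defect lines.

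Much less is known for the constitutive law \eqref{leslie}. The flow now rotates the director, so the maximum principle behind the hemisphere condition is lost. For incompressible flows there are weak solutions in two dimensions \cite{HLW,WW} and measure-valued solutions in three \cite{La}.

For compressible flows there is a second obstacle. The theory of Lions \cite{Li} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} rests on the effective viscous flux, which requires an isotropic stress. The Leslie stress is anisotropic with a rough axis, depends on $\rho$, and contains $\Delta\bd$ through $\bN$. Without a director, Bresch and Jabin \cite{BJ} treated small anisotropy, and Bresch and Burtea \cite{BB} treated arbitrary anisotropy in the absence of inertia. For the compressible Ericksen--Leslie system, strong solutions were studied by Hieber and Pr\"uss \cite{HP}. Global weak solutions were obtained by Gong, Huang and Wang \cite{GHW} in one space dimension. In this paper we construct them in three dimensions, for all data of finite energy.

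We first fix some notation. Let $Q_T=\Omega\times(0,T)$, and let $\iint$ denote the integral over $Q_T$. We write $L^pL^q$ for $L^p(0,T;L^q(\Omega))$, and similarly for other spaces, and $C_wX$ for the weakly continuous maps $[0,T]\to X$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. The density and the velocity are extended by zero outside $\Omega$.

We use only the following structure of \eqref{leslie}:
\begin{equation}\label{law}
\tS=\tA(\rho,\bd)\nabla\bv+\tB(\rho,\bd)\dot\bd,\qquad\bh=\gamma_1(\rho)\dot\bd+\tC(\rho,\bd)\nabla\bv.
\end{equation}
\noindent{\bf(H)} The linear maps $\tA,\tB,\tC$ and the scalar $\gamma_1$ are bounded and Lipschitz in their arguments, $\gamma_1\ge c_0>0$, $\bd\cdot\tC G=0$, and
\begin{equation}\label{coer}
\begin{aligned}
\mathcal Q(\rho,\bd;G,z):={}&(\tA G+\tB z):G+(\gamma_1z+\tC G)\cdot z\\
\ge{}&c_0\big(|G^{\rm sym}|^2+|\gamma_1z+\tC G|^2\big)
\end{aligned}
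\end{equation}
for all $\rho\ge0$, $|\bd|=1$, $G\in\R^{3\times3}$ and $z\perp\bd$.

\medskip
For \eqref{leslie} one has $\tS:\mathbb W=-\bh\cdot\mathbb W\bd$. Hence $\mathcal Q=\tS:\tD+\bh\cdot\bN$, and \eqref{strict} implies (H). The energy and the dissipation are
\[
\mathcal E(t)=\int_\Omega\Big(\frac{|\rho\bv|^2}{2\rho}1_{\{\rho>0\}}+\frac{P(\rho)}{\gamma-1}+\frac{|\nabla\bd|^2}2\Big),\qquad
\mathcal F(t)=\int_\Omega\mathcal Q(\rho,\bd;\nabla\bv,\dot\bd).
\]

\begin{thm}\label{main}
Let $\gamma>3$, let {\rm(H)} hold, and let the initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^\gamma(\Omega),\qquad\mathbf m_01_{\{\rho_0=0\}}=\mathbf 0,\qquad\frac{|\mathbf m_0|^2}{\rho_0}1_{\{\rho_0>0\}}\in L^1(\Omega),\\
\bd_0\in H^1(\Omega),\qquad|\bd_0|=1.
\end{gathered}
\end{equation}
Denote their energy by $\mathcal E_0$. For any $T>0$ and either boundary condition in \eqref{bc}, the problem \eqref{mass}--\eqref{bc}, \eqref{law} has a weak solution $(\rho,\bv,\bd)$ with the following properties.
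\begin{enumerate}
\item[(1)] Regularity: $\rho\ge0$, $|\bd|=1$, \eqref{ic} holds, and
\[
\rho\in C_wL^\gamma,\quad\bv\in L^2H^1_0,\quad\rho\bv\in C_wL^{\frac{2\gamma}{\gamma+1}},\quad\bd\in C_wH^1,\quad\dot\bd,\bh,\tS\in L^2(Q_T).
\]
\item[(2)] Equations: \eqref{mass} holds in $\mathcal D'(\R^3\times(0,T))$, also in the renormalized sense, \eqref{mom} holds in $\mathcal D'(Q_T)$, and \eqref{law} holds a.e. For a.e.\ $t$,
\[
\int_\Omega\bh\cdot\phi=\int_\Omega\big(|\nabla\bd|^2\bd\cdot\phi-\nabla\bd:\nabla\phi\big)
\]
for all $\phi\in C^\infty(\ol\Omega)$ in the Neumann case. In the Dirichlet case this holds for $\phi\in C_c^\infty(\Omega)$, and $\bd(t)-\bd_0\in H^1_0(\Omega)$.
\item[(3)] Energy inequality: $\mathcal E(t)+\int_0^t\mathcal F(s)\,ds\le\mathcal E_0$ for all $t\in[0,T]$.
\item[(4)] Given $\sigma>0$, the solution can be chosen so that
\[
(\nabla\bd)^\top\bh=\dv\Big(\nabla\bd\odot\nabla\bd-\frac12|\nabla\bd|^2\tI+\mathfrak R\Big)\quad\text{in }\mathcal D'(Q_T),
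\]
where $\mathfrak R$ is a matrix-valued measure with $|\mathfrak R|(\Omega\times J)\le\sigma|J|$ for every interval $J\subset(0,T)$.
\end{enumerate}
\end{thm}

\begin{rem}
The force $(\nabla\bd)^\top\bh$ in \eqref{mom} is a pointwise product in $L^2L^1$, and no defect measure appears in (1)--(3). The papers \cite{JJW,LW,LaiW} use the right-hand side of \eqref{cons} instead. The two expressions agree wherever $\bd(t)$ is locally in $H^2$, but they can differ at singular points, as they do for weakly harmonic maps that are not stationary. We do not prove that $\mathfrak R$ in (4) can be taken to be zero.
\end{rem}

\begin{rem}
Hypothesis (H) also covers the model of \cite{JJW}: take $\tB=0$, $\tC=0$ and $\tA G=\mu G+(\mu+\lambda)(\tr G)\tI$. Our range of $\gamma$ is smaller than the range $\gamma>3/2$ of that paper. The condition $\gamma>3$ is used in an essential way in \eqref{inertia}. It includes the exponents near $7$ in the Tait law for liquids.
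\end{rem}

Let us explain the proof. We combine the artificial viscosity of \cite{FNP} with a Ginzburg--Landau penalty:
\begin{align}
&\partial_t\rho+\dv(\rho\bv)=\ep\Delta\rho,\qquad\mathbf n\cdot\nabla\rho|_{\partial\Omega}=0,\label{a1}\\
&\partial_t(\rho\bv)+\dv(\rho\bv\otimes\bv)+\nabla P+\ep\nabla\rho\cdot\nabla\bv=\dv\tS-(\nabla\bd)^\top\bh,\label{a2}\\
&\bh=\Delta\bd+\ep^{-2}(1-|\bd|^2)\bd,\label{a3}
\end{align}
together with \eqref{bc} and \eqref{law}. Two limits have to be identified as $\ep\to0$.

The first is that of $(\nabla\bd)^\top\bh$. We allow the energy to concentrate on thin tubes. A curve has zero capacity, so a viscous stress in $L^2$ cannot balance a force carried by a curve. This is the mechanism of the Stokes paradox. To use it we build a solenoidal test field which is small in $H^1$ and is close to a prescribed vector on the tubes. The tubes may have many different radii and may move arbitrarily fast. We therefore sort them by radius, and freeze each family on time intervals slightly shorter than its radius. The removal of concentrations by test functions goes back to DiPerna and Majda \cite{DM}, and was used for planar nematic flows in \cite{Ko}.

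The second is the limit of the density. Its oscillations are carried by the flow, so we introduce a class of sequences which vary slowly along particle paths. The class is stable under products and singular integrals. It is uncorrelated with the inertia, by the commutator argument of Lions \cite{Li}, and it is also uncorrelated with $\dot\bd$. Tested against this class, the Leslie stress behaves as if the director were frozen, and the frozen viscosity $\tA$ is elliptic by \eqref{coer} with $z=0$. We solve the adjoint elliptic problem approximately inside the class, in the spirit of the oscillating test functions of Murat and Tartar \cite{MT}. As in \cite{BB}, we then follow the defect of the internal energy.

Section \ref{s2} contains the a priori estimates for \eqref{a1}--\eqref{a3}, and Section \ref{s3} the solvability of this problem. The elastic force is treated in Section \ref{s4} and the density in Section \ref{s5}. The proof of Theorem \ref{main} is completed in Section \ref{s6}.

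\section{\emph{A priori} estimates for the approximate problem}\label{s2}

The coefficients must first be defined for all $\bd\in\R^3$. Take $\vartheta\in C_c^\infty(1/2,2)$ with $0\le\vartheta\le1$ and $\vartheta(1)=1$. With $a=\bd/|\bd|$, $z^\perp=z-(z\cdot a)a$ and $\vartheta=\vartheta(|\bd|)$, set
\begin{gather*}
\tA(\rho,\bd)G=\vartheta\tA(\rho,a)G+(1-\vartheta)G^{\rm sym},\\
\tB(\rho,\bd)z=\vartheta\tB(\rho,a)z^\perp,\qquad\tC(\rho,\bd)=\vartheta\tC(\rho,a).
\end{gather*}
These maps are bounded and Lipschitz, $\bd\cdot\tC G=0$, and
\[
\mathcal Q(\rho,\bd;G,z)=\vartheta\big[\mathcal Q(\rho,a;G,z^\perp)+\gamma_1(z\cdot a)^2\big]+(1-\vartheta)\big[|G^{\rm sym}|^2+\gamma_1|z|^2\big].
\]
By convexity of the square, \eqref{coer} holds for all $\bd,z\in\R^3$ after decreasing $c_0$.

We keep $\bd_0$ unchanged. We choose smooth $\rho_{0,\ep}>0$, constant near $\partial\Omega$, and $\bv_{0,\ep}\in C_c^\infty(\Omega)$ such that
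\[
\rho_{0,\ep}\to\rho_0\ \text{ in }L^\gamma,\qquad\sqrt{\rho_{0,\ep}}\,\bv_{0,\ep}\to\mathbf m_0\rho_0^{-1/2}1_{\{\rho_0>0\}}\ \text{ in }L^2.
\]
Their energies $\mathcal E_{0,\ep}$ tend to $\mathcal E_0$. Constants in this section are independent of $\ep\in(0,1)$.

\subsection{Basic energy estimates}\label{s21}

In this subsection we suppose that $\rho$ is positive and Lipschitz, that $\bv,\nabla\bv$ are bounded, and that $\partial_t\bd,\Delta\bd\in L^2(Q_T)$. The Galerkin solutions of Section \ref{s3} have these properties.

Multiply the director equation by $(|\bd|-1)_+\bd/|\bd|$. Since $\bd\cdot\tC\nabla\bv=0$,
\[
\int_\Omega\gamma_1(\rho)(\partial_t+\bv\cdot\nabla)(|\bd|-1)_+^2\le0.
\]
Integration by parts and Gronwall's inequality give
\begin{equation}\label{max}
|\bd|\le1.
\end{equation}
Put $e=\frac12|\nabla\bd|^2+\frac1{4\ep^2}(1-|\bd|^2)^2$. Then $\frac d{dt}\int_\Omega e=-\int_\Omega\bh\cdot\partial_t\bd$. Adding this to \eqref{a2} tested with $\bv$, we find
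\begin{equation}\label{en}
\int_\Omega\Big(\frac{\rho|\bv|^2}2+\frac P{\gamma-1}+e\Big)(t)+\int_0^t\!\!\int_\Omega\big(\mathcal Q+\ep A\gamma\rho^{\gamma-2}|\nabla\rho|^2\big)\le\mathcal E_{0,\ep}.
\end{equation}
Testing \eqref{a1} with $\log\rho$ bounds $\ep\iint|\nabla\rho|^2/\rho$ by $C+\iint\rho|\dv\bv|$. With \eqref{coer}, Korn's inequality and \eqref{law}, we obtain
\begin{equation}\label{bd}
\sup_t\int_\Omega(\rho|\bv|^2+\rho^\gamma+e)+\iint\big(|\nabla\bv|^2+|\bh|^2+|\dot\bd|^2+|\tS|^2+\ep|\nabla\rho|^2\big)\le C.
\end{equation}
Since $\gamma>3$, H\"older's inequality then gives
\begin{equation}\label{bd2}
\|\rho\bv\|_{L^2L^2\cap L^\infty L^{2\gamma/(\gamma+1)}}+\|\rho\bv\otimes\bv\|_{L^1L^{3/2}\cap L^2L^{6/5}}+\|\partial_t\bd\|_{L^2L^{3/2}}\le C.
\end{equation}
For fixed $\ep$, \eqref{en} also bounds $\rho^{\gamma/2}$ in $L^\infty L^2\cap L^2H^1$, and hence $\rho$ in $L^{5\gamma/3}(Q_T)$.

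The rest of this section applies to any weak solution of the approximate problem that satisfies \eqref{max}--\eqref{bd2}.

\subsection{Integrability of the pressure}

Let $\varphi=\nabla\Delta^{-1}\rho$, computed in $\R^3$. It is bounded in $L^\infty W^{1,\gamma}\subset L^\infty(Q_T)$, and $\partial_t\varphi=\nabla\Delta^{-1}\dv(\ep1_\Omega\nabla\rho-\rho\bv)$ is bounded in $L^2(Q_T)$. Test \eqref{a2} with $\zeta\varphi$, where $0\le\zeta\in C_c^\infty(Q_T)$. Every term except $\iint\zeta P\rho$ is bounded by \eqref{bd}--\eqref{bd2}. Thus
\begin{equation}\label{press}
\iint\zeta\rho^{\gamma+1}\le C(\zeta).
\end{equation}

\subsection{More estimates on the director}

Fix a compact set $K\subset\Omega$ and $r_0>0$ such that $K'=\{x:\dist(x,K)\le2r_0\}\subset\Omega$. Constants may depend on $K$ and $r_0$. We discard the null set of times at which \eqref{a3} or the energy bound fails. At the remaining times $\bd(t)\in H^2_{\rm loc}(\Omega)$.

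The first lemma is a form of the monotonicity inequality in \cite{LW}.

\begin{lem}\label{mono}
Let $\Theta(x,r)=r^{-1}\int_{B_r(x)}e$. At each time, $\Theta(x,r)^{1/2}+\sqrt{2r}\|\bh\|_2$ is nondecreasing for $0<r<\dist(x,\partial\Omega)$. Consequently,
\begin{equation}\label{morrey}
\int_{B_s(y)\cap K'}e\le C(1+\|\bh\|_2)^2s\qquad\text{for all }y\in\R^3,\ s>0.
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{a3} gives
\begin{equation}\label{stress}
\dv(\nabla\bd\odot\nabla\bd-e\tI)=(\nabla\bd)^\top\bh.
\end{equation}
Multiply by the position vector centered at $x$, integrate over $B_r=B_r(x)$, and use $3e-|\nabla\bd|^2\ge e$. This yields
\[
r\int_{\partial B_r}e\ge\int_{B_r}e-r\|\bh\|_2\Big(2\int_{B_r}e\Big)^{1/2},
\]
that is, $\partial_r\Theta\ge-(2\Theta/r)^{1/2}\|\bh\|_2$. The monotonicity follows, and together with \eqref{bd} it implies \eqref{morrey}.
\end{proof}

We shall use twice the classical inequality
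\begin{equation}\label{kato}
\int_{\R^3}V|u|^2\le\Big(\sup_x\int_{\R^3}\frac{V(y)\,dy}{4\pi|x-y|}\Big)\int_{\R^3}|\nabla u|^2\qquad(V\ge0,\ u\in H^1(\R^3)).
\end{equation}
It follows from Schur's test, with weight $V^{1/2}$, for the operator $V^{1/2}(-\Delta)^{-1}V^{1/2}$.

\begin{lem}\label{dt}
For $1<p<2$ we have $\int_0^T\|\partial_t\bd\|_{L^p(K')}\,dt\le C(p)$.
\end{lem}

\begin{proof}
Let $V=|\nabla\bd|^p1_{K'}$ and $L=1+\|\bh\|_2$. By \eqref{morrey} and H\"older's inequality, $\int_{B_s}V\le CL^ps^{3-p}$ for every ball. As $3-p>1$, the Newtonian potential of $V$ is at most $CL^p$. By \eqref{kato},
\[
\int V|\bv|^p\le\Big(\int V|\bv|^2\Big)^{p/2}\Big(\int V\Big)^{1-p/2}\le CL^p\|\nabla\bv\|_2^p.
\]
Now use $\partial_t\bd=\dot\bd-\bv\cdot\nabla\bd$ and \eqref{bd}.
\end{proof}

Let $\Gamma$ be the product of $1/(4\pi|x|)$ with a function in $C_c^\infty(B_1)$ equal to one near the origin. Put $\Gamma_\lambda=\lambda^{-1}\Gamma(\cdot/\lambda)$. There is $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$ such that, for $\eta_\lambda=\lambda^{-3}\eta(\cdot/\lambda)$,
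\begin{equation}\label{gamma}
f^\lambda:=\eta_\lambda*f=f+\Gamma_\lambda*\Delta f.
\end{equation}
A number is called dyadic if it is an integer power of $2$.

The next lemma shows that energy can concentrate only where $\bd$ oscillates by a definite amount at some small scale. The proof uses the div--curl estimate of \cite{CLMS} and Hedberg's pointwise interpolation \cite{He}. The same div--curl structure is used in \cite{LR} to exclude neck energy for harmonic maps.

\begin{lem}\label{neck}
Let $\ep\le r_0$, and consider a time at which $\|\bh\|_2\le\Lambda$. Let $\ell\le r_0$ be dyadic and let $\delta>0$. If $U$ is the set of $x\in K$ such that $\lambda|\nabla\bd^\lambda(x)|\le\delta$ for all dyadic $\lambda\le\ell$, then
\[
\int_U|\nabla\bd-\nabla\bd^\ell|^2\le C(\Lambda)\delta.
\]
\end{lem}

\begin{proof}
Let $\phi=\nabla(\Gamma_{1/2}-\Gamma_1)\in C_c^\infty(B_1)$ and $\phi_\lambda=\lambda^{-3}\phi(\cdot/\lambda)$. Then $\int\phi=0$, and $|\nabla\bd^{\lambda/2}-\nabla\bd^\lambda|=\lambda|\phi_\lambda*\Delta\bd|$ by \eqref{gamma}. Let $G$ be the supremum of $|\phi_\lambda*\Delta\bd|$ over dyadic $\lambda\le r_0$. Summation gives $|\nabla\bd-\nabla\bd^\lambda|\le2\lambda G$ a.e.\ in $K$.

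Let $x\in U$. If $G(x)\le\delta\ell^{-2}$, take $\lambda=\ell$. Otherwise take the largest dyadic $\lambda\le(\delta/G(x))^{1/2}$, and use $|\nabla\bd^\lambda|+|\nabla\bd^\ell|\le2\delta/\lambda$. In both cases $|\nabla\bd-\nabla\bd^\ell|\le6(\delta G)^{1/2}$. It therefore suffices to prove $\|G\|_{L^1(K)}\le C(\Lambda)$.

Put $q=\ep^{-2}(1-|\bd|^2)\ge0$. Then $\|q\|_2\le C/\ep$, $q(1-|\bd|^2)\le4e$, and
\[
-\tfrac12\ep^2\Delta q=|\nabla\bd|^2+\bh\cdot\bd-q|\bd|^2.
\]
Testing with a cutoff function and using $\ep^2q\le1$, we get $\|q\|_{L^1(K')}\le C$. The equation then gives $\|\Delta q\|_{L^1(K')}\le C\ep^{-2}$.

\emph{Scales $\lambda\le\ep$.} By \eqref{gamma}, $\nabla q=\nabla\eta_\ep*q-\nabla\Gamma_\ep*\Delta q$. Hence $\nabla q$ and $\nabla(q\bd)$ have $L^1$ norm at most $C/\ep$ on the $r_0$-neighborhood of $K$. Since $\int\phi=0$,
\[
\|\phi_\lambda*(q\bd)\|_{L^1(K)}\le C\lambda/\ep,
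\]
and the sum over dyadic $\lambda\le\ep$ is bounded. Moreover $\Delta\bd=\bh-q\bd$ and $|\phi_\lambda*\bh|\le C\mathcal M\bh$, where $\mathcal M$ is the Hardy--Littlewood maximal operator.

\emph{Scales $\lambda>\ep$.} Let $J_j=\bd\times\partial_j\bd$, so that $\partial_jJ_j=\bd\times\bh$. One has
\[
\partial_j\bd=J_j\times\bd+\tfrac32\ep^2q\,\partial_j\bd-\tfrac12\ep^2\partial_j(q\bd).
\]
The last two terms contribute at most $C(\ep/\lambda+\ep^2/\lambda^2)$ to $\|\phi_\lambda*\Delta\bd\|_{L^1(K)}$, and the dyadic sum is again bounded. For the first term, subtract from the factor $\bd$ its mean over $B_\lambda(x)$. The Sobolev--Poincar\'e inequality for $W^{1,3/2}\subset L^3$ gives
\[
|\phi_\lambda*\partial_j(J_j\times\bd)|\le C\big(\mathcal M|\nabla\bd|^{3/2}\big)^{4/3}+C\mathcal M\bh.
\]
The right-hand side is independent of $\lambda$, and is bounded in $L^1(K)$ by the maximal theorem.
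\end{proof}

\section{Solvability of the approximate problem}\label{s3}

\begin{pro}\label{exist}
For each $\ep\in(0,1)$, the problem \eqref{a1}--\eqref{a3}, \eqref{bc}, \eqref{law} with data $(\rho_{0,\ep},\rho_{0,\ep}\bv_{0,\ep},\bd_0)$ has a solution $(\rho_\ep,\bv_\ep,\bd_\ep)$ satisfying $\rho_\ep\ge0$ and \eqref{max}--\eqref{bd2}. The Neumann problem \eqref{a1} holds in the weak sense, \eqref{a2} holds in $\mathcal D'(Q_T)$, and \eqref{a3} holds a.e.
\end{pro}

\begin{proof}
We follow the Galerkin scheme of \cite[Section 2]{FNP}. Let $X_n$ be increasing finite-dimensional subspaces of $C_c^\infty(\Omega)$ which contain $\bv_{0,\ep}$ and whose union is dense in $C_c^\infty(\Omega)$ for the $C^1$ norm.

\emph{Sub-systems.} Let $\bv$ lie in a bounded subset of $C([0,T];X_n)$. By \cite[Lemma 2.2]{FNP}, \eqref{a1} has a unique classical solution. It lies between $(\min\rho_{0,\ep})e^{-b(t)}$ and $(\max\rho_{0,\ep})e^{b(t)}$, where $b(t)=\int_0^t\|\dv\bv\|_\infty$. On $[0,t]$ the map $\bv\mapsto\rho$ is Lipschitz into $L^\infty H^1$. By the maximum principle for the difference of two solutions, it is also Lipschitz into $L^\infty$, with constant $O(t)$.

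With this $\rho$, consider
\[
\gamma_1(\rho)\partial_t\bd-\Delta\bd=-\gamma_1(\rho)\bv\cdot\nabla\bd-\tC(\rho,\bd)\nabla\bv+\ep^{-2}(1-|\bd|^2)_+\bd.
\]
In the Dirichlet case we subtract the harmonic extension of the boundary values. Multiplication by $\partial_t\bd$ shows that the left-hand side has maximal $L^2$ regularity. The right-hand side is globally Lipschitz from $H^1$ to $L^2$. So there is a unique solution with $\bd\in C([0,T];H^1)$ and $\partial_t\bd,\Delta\bd\in L^2(Q_T)$, and it is a Lipschitz function of $\bv$ in these norms. The proof of \eqref{max} applies, so the positive part can be dropped.

\emph{Galerkin solutions.} Test \eqref{a2} with $X_n$, integrate in time, and invert the matrix of the form $\int\rho\,\mathbf u\cdot\mathbf w$ on $X_n$. This gives a fixed point problem for $\bv$. The terms $\tS$ and $(\nabla\bd)^\top\bh$ are Lipschitz functions of $\bv$ with values in $L^2L^1$. The fixed point map therefore has Lipschitz constant $O(\sqrt t)$ on $[0,t]$, and there is a local solution.

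This solution satisfies the estimates of Section \ref{s21}. Since all norms on $X_n$ are equivalent, they bound $b(t)$, then $\rho$ and $1/\rho$, and then $\bv(t)$. Hence the solution $(\rho_n,\bv_n,\bd_n)$ exists on $[0,T]$.

\emph{The limit $n\to\infty$.} Along a subsequence, $\bv_n\rightharpoonup\bv$ in $L^2H_0^1$. By the Aubin--Lions lemma and the bound in $L^{5\gamma/3}$, $\rho_n\to\rho$ in $L^{\gamma+1}(Q_T)\subset L^4(Q_T)$. The limit solves \eqref{a1} with $\partial_t\rho\in L^2(H^1)^*$. Thus both $\rho_n$ and $\rho$ satisfy
\[
\|\rho(T)\|_2^2+2\ep\iint|\nabla\rho|^2=\|\rho_{0,\ep}\|_2^2-\iint\rho^2\dv\bv.
\]
The right-hand sides converge, so $\nabla\rho_n\to\nabla\rho$ in $L^2(Q_T)$. The Galerkin equations now show that $\rho_n\bv_n\to\rho\bv$ in $C_wL^{2\gamma/(\gamma+1)}$, hence strongly in $L^2H^{-1}$. This identifies the limit of $\rho_n\bv_n\otimes\bv_n$.

Next, $\bd_n\to\bd$ in $C([0,T];L^2)$, and $\Delta\bd_n$ is bounded in $L^2(Q_T)$. Integration by parts gives $\nabla\bd_n\to\nabla\bd$ in $L^2(Q_T)$. The coefficients in \eqref{law} converge boundedly a.e. We may therefore pass to the limit in all remaining terms. The estimates persist by lower semicontinuity.
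\end{proof}

\section{Convergence of the elastic force}\label{s4}

Let $\ep\to0$ along a sequence. A bar denotes a weak limit, and $P_\ep=P(\rho_\ep)$. By \eqref{bd}, $\ep\nabla\rho_\ep\cdot\nabla\bv_\ep$ is $O(\sqrt\ep)$ in $L^1(Q_T)$. We use \eqref{bd}--\eqref{press}, the equations, and the compactness of $L^q(\Omega)\subset H^{-1}(\Omega)$ for $q>6/5$. For a subsequence they give
\begin{equation}\label{conv}
\begin{aligned}
&\bv_\ep\rightharpoonup\bv\text{ in }L^2H^1_0,\qquad\rho_\ep\to\rho\text{ in }C_wL^\gamma,\qquad\rho_\ep\bv_\ep\to\rho\bv\text{ in }C_wL^{\frac{2\gamma}{\gamma+1}},\\
&\rho_\ep\bv_\ep\otimes\bv_\ep\rightharpoonup\rho\bv\otimes\bv\text{ in }L^2L^{6/5},\qquad P_\ep\rightharpoonup\ol P\text{ in }L^{1+1/\gamma}_{\rm loc}(Q_T),\\
&\bd_\ep\to\bd\text{ in }C_wH^1\cap C([0,T];L^2),\qquad(\dot\bd_\ep,\bh_\ep,\tS_\ep)\rightharpoonup(\dot\bd,\bh,\ol\tS)\text{ in }L^2(Q_T).
\end{aligned}
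\end{equation}
The limit of $\dot\bd_\ep$ is identified by writing $\bv\cdot\nabla\bd=\dv(\bd\otimes\bv)-\bd\dv\bv$. We have $|\bd|=1$, and \eqref{mass} holds in $\R^3\times(0,T)$.

\begin{pro}\label{force}
$(\nabla\bd_\ep)^\top\bh_\ep\to(\nabla\bd)^\top\bh$ in $\mathcal D'(Q_T)$.
\end{pro}

It suffices to treat the first component. Fix $\zeta\in C_c^\infty(Q_T)$, and let $K$ contain its spatial support. Fix $\Lambda\ge1$ and $\delta\in(0,1)$. Then let $\ell$ be a sufficiently small dyadic number, and let $\ep\le r_0$.

In this section $C$ may depend on $\Lambda$ and $\delta$, but not on $\ell$, $\ep$ or the index $j$ below. The constant $C(\Lambda)$ is also independent of $\delta$, and $C_0$ is also independent of both $\Lambda$ and $\delta$. Set
\begin{gather*}
\kappa=\frac{\gamma-3}{5\gamma},\qquad p=\frac{2+3\kappa}{1+2\kappa}\in(1,2),\\
\ell_j=\ell^{(1+\kappa)^j},\qquad R_j=\ell_j^{1-\kappa/2},\qquad\tau_j=\ell_j^{1+3\kappa}\qquad(j\ge0).
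\end{gather*}
Note that $R_j\le\ell_{j-1}$ for $j\ge1$, and that $\sum_j\ell_j^\kappa\le C\ell^\kappa$. We omit the index $\ep$ in the next two subsections.

\subsection{The concentration sets}

A dyadic $\lambda$ is of class $j$ if $\ell_{j+1}<\lambda\le\ell_j$. A time $t\in(0,T)$ is good if $\|\bh(t)\|_2\le\Lambda$. Let $\mathcal I_j$ be the family of intervals $((i-1)\tau_j,(i+1)\tau_j)$, $i\in\mathbb Z$. Call $I\in\mathcal I_j$ admissible if it contains a good time and
\begin{equation}\label{adm}
\int_{I\cap(0,T)}\|\partial_t\bd\|_{L^p(K')}\,dt\le\ell_j^{1+2\kappa}.
\end{equation}
For admissible $I$ we choose a good time $t_I\in I$ and define
\[
K_I=\{x\in K:\ \lambda|\nabla\bd^\lambda(x,t_I)|>\delta/2\text{ for some }\lambda\text{ of class }j\}.
\]
For the other intervals we put $K_I=\emptyset$. Finally, let
\[
\Sigma(t)=\bigcup_{j\ge0}\ \bigcap_{I\in\mathcal I_j,\ I\ni t}K_I.
\]

\begin{lem}\label{sets}
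{\rm(i)} Let $I\in\mathcal I_j$, $\ell_j\le r\le R_j$ and $s\ge r$. For every $y$, the set $K_I\cap B_s(y)$ can be covered by $Cs/r$ balls of radius $2r$. In particular,
\begin{equation}\label{thin}
|\{x\in B_s(y):\dist(x,K_I)\le r\}|\le Cr^2s.
\end{equation}
{\rm(ii)} For all $t$ outside a set of measure at most $C_0\Lambda^{-2}+C\ell^\kappa$,
\[
\int_{K\setminus\Sigma(t)}|\nabla\bd-\nabla\bd^\ell|^2(t)\le C(\Lambda)\delta+C\ell^\kappa.
\]
\end{lem}

\begin{proof}
(i) We work at time $t_I$. If $x\in K_I$, the Cauchy--Schwarz inequality gives $\Theta(x,\lambda)^{1/2}\ge c\delta$ for some $\lambda\le\ell_j$, with $c>0$ depending only on $\eta$. By Lemma \ref{mono},
\[
\Theta(x,r)^{1/2}\ge c\delta-\sqrt{2R_0}\,\Lambda\ge c\delta/2
\]
when $\ell$ is small. The balls of radius $r$ around the points of a $2r$-separated subset of $K_I\cap B_s(y)$ are disjoint and lie in $B_{2s}(y)\cap K'$. By \eqref{morrey} there are at most $Cs/r$ of them. A maximal such subset gives the covering.

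(ii) By Lemma \ref{dt}, the intervals of $\mathcal I_j$ that violate \eqref{adm} have total length at most $C\tau_j\ell_j^{-1-2\kappa}=C\ell_j^\kappa$. We remove these intervals for all $j$, and also the times that are not good. If $t$ remains, every interval containing it is admissible.

Let $U$ be the set of Lemma \ref{neck} at time $t$. It accounts for the term $C(\Lambda)\delta$. Let $x\in K\setminus(U\cup\Sigma(t))$. Then $\lambda|\nabla\bd^\lambda(x,t)|>\delta$ for some $\lambda$ of some class $j$, and $x\notin K_I$ for one of the at most two $I\in\mathcal I_j$ containing $t$. Hence $\lambda|\nabla\eta_\lambda*(\bd(t)-\bd(t_I))|(x)>\delta/2$, which implies
\[
\int_{B_\lambda(x)}|\bd(t)-\bd(t_I)|^p\ge\lambda^3/C.
\]
By \eqref{adm}, $\|\bd(t)-\bd(t_I)\|_{L^p(K')}^p\le\ell_j^{2+3\kappa}$. So for given $\lambda$ and $I$ these points $x$ can be covered by $C\lambda^{-3}\ell_j^{2+3\kappa}$ balls of radius $2\lambda$.

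On each such ball, intersected with $K$, the integral of $|\nabla\bd|^2+|\nabla\bd^\ell|^2$ is at most $C\lambda$. This follows from \eqref{morrey} and $|\nabla\bd^\ell|\le C/\ell\le C/\lambda$. The total contribution is at most
\[
C\sum_j\sum_{\lambda\text{ of class }j}\lambda^{-2}\ell_j^{2+3\kappa}\le C\sum_j\ell_j^\kappa\le C\ell^\kappa.\qedhere
\]
\end{proof}

\subsection{Solenoidal test functions}

\begin{lem}\label{cut}
There is a measurable function $\chi:Q_T\to[0,1]$ such that $\chi(\cdot,t)=1$ on $\Sigma(t)$, $|\{\chi>0\}|\le C\ell$, and
\[
\Big|\iint\zeta\chi\,\partial_1\bd\cdot\bh\Big|\le C\big(|\log\ell|^{-1/8}+\sqrt\ep\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: scalar cutoffs.} Let $\mathcal R_j$ be the set of dyadic numbers in $[\ell_j,\ell_j^{1-\kappa/4}]$. Let $n_j$ be its cardinality and $m=m_j=n_j^{1/8}$. Since $n_j$ is comparable to $(1+\kappa)^j|\log\ell|$, we have, for small $\ell$,
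\begin{equation}\label{mj}
\sum_jm_j^{-1}\le C|\log\ell|^{-1/8},\qquad3m_j^3r\le R_j\quad\text{for }r\in\mathcal R_j.
\end{equation}

We use the norm $|x|_m=(m^{-6}x_1^2+x_2^2+x_3^2)^{1/2}$, whose balls are elongated in the direction $\mathbf e_1$. For $I\in\mathcal I_j$ and $r\in\mathcal R_j$, take the indicator function of the $r$-neighborhood of $K_I$ in this norm. Convolve it with a standard nonnegative mollifier, rescaled to the ellipsoid $\{|x|_m<r\}$, and call the result $\chi_{I,r}$. It equals one on $K_I$. Let $\theta_I(t)$ be the piecewise linear partition of unity subordinate to $\mathcal I_j$. Define
\begin{gather*}
\chi_{j,r}=\sum_{I\in\mathcal I_j}\theta_I\chi_{I,r},\qquad\chi_j=\frac1{n_j}\sum_{r\in\mathcal R_j}\chi_{j,r},\\
\chi=1-\prod_{j\ge0}(1-\chi_j),\qquad\psi_j=\zeta\prod_{i<j}(1-\chi_i).
\end{gather*}
Then $\chi=1$ on $\Sigma(t)$, and \eqref{thin} gives $|\{\chi>0\}|\le C\sum_jR_j^2\le C\ell$. The partial sums of $\sum_j\psi_j\chi_j$ are bounded by $|\zeta|$ and converge to $\zeta\chi$.

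Each space derivative of $\chi_i$ costs at most $C/\ell_i$, and the time derivative costs at most $C/\tau_i$. All factors $1-\chi_i$ lie in $[0,1]$, and $1+\sum_{i<j}\ell_i^{-1}\le C/R_j$. The product rule thus gives
\[
|\nabla^k\psi_j|+\tau_j|\partial_t\nabla^k\psi_j|\le CR_j^{-k},\qquad k=0,1,2.
\]
By \eqref{mj}, the function $g=\psi_j\chi_{j,r}$ therefore satisfies
\begin{equation}\label{g}
\begin{aligned}
|g|+r|\nabla g|+\tau_j|\partial_tg|&\le C,\\
|\partial_1g|+r|\nabla\partial_1g|+\tau_j|\partial_t\partial_1g|&\le C/(m^3r).
\end{aligned}
\end{equation}

\emph{Step 2: removing the divergence.} With $s=m^2r$, let
\[
\varphi_{j,r}=(g-\eta_s*g)\mathbf e_1+\nabla\Gamma_s*\partial_1g.
\]
By \eqref{gamma}, $\dv\varphi_{j,r}=0$. Since $\|\nabla\Gamma_s\|_{L^1}=Cs$, \eqref{g} shows that the last term is at most $C/m$, and that
\[
|\nabla\varphi_{j,r}|\le C/r,\qquad|\partial_t\varphi_{j,r}|\le C/\tau_j.
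\]

We claim that also $|\eta_s*g|\le C/m$. The values of $\chi_{I,r}$ in $B_s(x)$ involve only $K_I\cap B_{3m^3r}(x)$. By Lemma \ref{sets}(i), this set is covered by $Cm^3$ balls of radius $2r$. So within $B_s(x)$ the support of $g(\cdot,t)$ lies in $Cm^3$ cylinders of radius $4r$ parallel to $\mathbf e_1$. Its volume there is at most $Cm^3r^2s=Cs^3/m$, which proves the claim.

The field $\varphi_{j,r}(\cdot,t)$ is supported within distance $3m^3r$ of the sets $K_I$ with $t\in I\in\mathcal I_j$. By \eqref{thin} its support has measure at most $Cm^6r^2$. Hence the average $\varphi_j=n_j^{-1}\sum_{r\in\mathcal R_j}\varphi_{j,r}$ satisfies
\begin{equation}\label{phi}
\begin{gathered}
|\varphi_j-\psi_j\chi_j\mathbf e_1|\le\frac C{m_j},\\
\|\nabla\varphi_j(t)\|_2^2\le\frac C{n_j^2}\sum_{r,r'\in\mathcal R_j,\ r\le r'}\frac{m_j^6r^2}{rr'}\le\frac{Cm_j^6}{n_j}=\frac C{m_j^2}.
\end{gathered}
\end{equation}

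\emph{Step 3: the inertia.} Let $E$ be the support of $\varphi_j(\cdot,t)$, and let $\gamma'=\gamma/(\gamma-1)$. By \eqref{thin} and \eqref{mj}, $|E\cap B_s(x)|\le C\min\{s^3,R_j^2s\}$ for all $x$ and all $s>0$. Summing over dyadic shells gives $\int_E|x-y|^{-\gamma'}dy\le CR_j^{3-\gamma'}$. By H\"older's inequality,
\[
\sup_x\int_E\frac{\rho(y,t)}{|x-y|}\,dy\le CR_j^{2-3/\gamma}.
\]
As $\Omega$ is bounded, the same bound holds for $\int_E\rho$. We have $|\partial_t\varphi_j|+|\nabla\varphi_j|\le C/\tau_j$, so \eqref{kato} yields
\begin{equation}\label{inertia}
\iint\big(\rho|\bv||\partial_t\varphi_j|+\rho|\bv|^2|\nabla\varphi_j|\big)\le\frac{CR_j^{2-3/\gamma}}{\tau_j}\le C\ell_j^{1-3/\gamma-4\kappa}=C\ell_j^\kappa.
\end{equation}

\emph{Step 4: the momentum equation.} The field $\varphi=\sum_{j\le J}\varphi_j$ is Lipschitz, solenoidal and compactly supported in $Q_T$. By \eqref{mj} and \eqref{phi}, $|\varphi|\le C$ uniformly in $J$. When we test \eqref{a2} with it, the pressure drops out:
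\[
\iint(\nabla\bd)^\top\bh\cdot\varphi=\iint\big(\rho\bv\cdot\partial_t\varphi+(\rho\bv\otimes\bv-\tS):\nabla\varphi-\ep(\nabla\rho\cdot\nabla\bv)\cdot\varphi\big).
\]
From \eqref{bd}, \eqref{phi} and \eqref{inertia} we conclude that
\[
\Big|\iint\sum_{j\le J}\psi_j\chi_j\,\partial_1\bd\cdot\bh\Big|\le C\sum_j(m_j^{-1}+\ell_j^\kappa)+C\sqrt\ep.
\]
Let $J\to\infty$ and use dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{force}}

We restore the index $\ep$, and write $\chi_\ep$ for the function of Lemma \ref{cut}. Then
\begin{align*}
\iint\zeta(\partial_1\bd_\ep-\partial_1\bd_\ep^\ell)\cdot\bh_\ep
={}&\iint\zeta\chi_\ep\partial_1\bd_\ep\cdot\bh_\ep-\iint\zeta\chi_\ep\partial_1\bd_\ep^\ell\cdot\bh_\ep\\
&+\iint\zeta(1-\chi_\ep)(\partial_1\bd_\ep-\partial_1\bd_\ep^\ell)\cdot\bh_\ep.
\end{align*}
We let first $\ep\to0$ and then $\ell\to0$. In $L^2(K\times(0,T))$ we have $\nabla\bd_\ep^\ell\to\nabla\bd^\ell$ strongly in the first limit, and $\nabla\bd^\ell\to\nabla\bd$ in the second. In particular $\iint\zeta\,\partial_1\bd_\ep^\ell\cdot\bh_\ep$ tends to $\iint\zeta\,\partial_1\bd\cdot\bh$.

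The first term on the right tends to zero by Lemma \ref{cut}. The second tends to zero by the strong convergence just noted and the bound $|\{\chi_\ep>0\}|\le C\ell$. For the third we use Lemma \ref{sets}(ii), and on the exceptional times the bound $\|\nabla\bd_\ep-\nabla\bd_\ep^\ell\|_{L^2(K)}\le C_0$. Altogether,
\[
\limsup_{\ep\to0}\Big|\iint\zeta\,(\partial_1\bd_\ep\cdot\bh_\ep-\partial_1\bd\cdot\bh)\Big|\le C_0\Lambda^{-1}+C(\Lambda)\sqrt\delta.
\]
Now let $\delta\to0$ and then $\Lambda\to\infty$.\hfill$\Box$

\medskip
We have thus shown that
\begin{equation}\label{limmom}
\partial_t(\rho\bv)+\dv(\rho\bv\otimes\bv)+\nabla\ol P=\dv\ol\tS-(\nabla\bd)^\top\bh\quad\text{in }\mathcal D'(Q_T).
\end{equation}

\section{Strong convergence of the density}\label{s5}

\begin{pro}\label{dens}
$\rho_\ep\to\rho$ in $L^2(Q_T)$.
\end{pro}

Only countably many sequences occur in the proof. By a diagonal argument we may assume that all weak limits written below exist. The index $\ep$ is suppressed on auxiliary sequences, and functions on $\Omega$ are extended by zero.

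Let $m(D)$ be a Fourier multiplier in $x$ whose symbol is smooth off the origin and homogeneous of degree zero. We use the commutator estimate of Calder\'on \cite{Ca} and Coifman and Meyer \cite{CM} in $\R^3$:
\begin{equation}\label{comm}
\|[u,m(D)\partial_j]g\|_{L^{3/2}}+\|\nabla[u,m(D)]g\|_{L^{3/2}}\le C\|\nabla u\|_{L^2}\|g\|_{L^6}.
\end{equation}

\subsection{Slow sequences}

Let $\mathcal L=\partial_t+\bv_\ep\cdot\nabla-\ep\Delta$. Suppose that $g=(g^1,\dots,g^n)\in L^2H^1$ and $\mathcal Lg\in L^1$, and that $F\in C^2$ has bounded first and second derivatives. Mollification in $x$ gives
\begin{equation}\label{chain}
\mathcal LF(g)=\partial_iF(g)\mathcal Lg^i-\ep\,\partial_i\partial_kF(g)\nabla g^i\cdot\nabla g^k.
\end{equation}
This applies in particular to the density, since $\mathcal L\rho_\ep=-\rho_\ep\dv\bv_\ep$.

We call a sequence $g=(g_\ep)$ \emph{tame} if it is bounded in $L^\infty(Q_T)$, vanishes for $x$ outside a fixed compact subset of $\Omega$, and $\ep|\nabla g|^2$ and $\mathcal Lg$ are bounded in $L^1(Q_T)$. We call a sequence \emph{slow} if, for every $q<\infty$, it can be approximated by tame sequences in the norm $\sup_\ep\|\cdot\|_{L^q(Q_T)}$.

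\begin{lem}\label{slow}
{\rm(i)} The approximating tame sequences can be chosen so that
\begin{equation}\label{tame}
\partial_tg+\dv(g\bv_\ep)=f+\ep\Delta g\quad\text{with $f$ bounded in }L^2(Q_T).
\end{equation}
In particular, slow sequences are precompact in $L^2H^{-1}$.

{\rm(ii)} The slow sequences form an algebra. It contains every function in $\bigcap_{q<\infty}L^q(Q_T)$ that is independent of $\ep$, and it contains $b(\rho_\ep,\bd)$ for every bounded continuous $b$.

{\rm(iii)} If $g$ is slow, then so is the restriction of $m(D)g$ to $Q_T$.
\end{lem}

\begin{proof}
(i) Let $g$ be tame and $\tau>0$. Let $y$ solve $\mathcal Ly=(g-y)/\tau$ with zero initial and boundary values. Such a solution is obtained by smoothing $\bv_\ep$. It satisfies $|y|\le\sup|g|$ by the maximum principle, and $\ep\iint|\nabla y|^2\le C(\tau)$ by the energy estimate.

The difference $z=g-y$ solves $\mathcal Lz+z/\tau=\mathcal Lg$. Multiplying by $z$, we get
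\[
\frac1\tau\iint z^2\le C+\iint\Big(\frac12z^2|\dv\bv_\ep|+|z||\mathcal Lg|\Big)\le C,
\]
with $C$ independent of $\tau$ and $\ep$. Take $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$ and $\xi g=g$. Then $\xi y$ is tame and satisfies \eqref{tame}. As $\tau\to0$ it tends to $g$ in every $L^q$ with $q<\infty$, uniformly in $\ep$. Precompactness follows from \eqref{tame} and the Aubin--Lions lemma.

(ii) Products of tame sequences are tame by \eqref{chain}. Products of slow sequences are then slow by H\"older's inequality. Functions in $C_c^\infty(Q_T)$ are tame, and by \eqref{chain} so are their products with $b(\rho_\ep)$ for $b\in C_c^\infty([0,\infty))$. The rest follows by approximation, since $|\{\rho_\ep>N\}|\le C/N$.

(iii) By the $L^q$ continuity of $m(D)$, we may assume that $g$ is tame and satisfies \eqref{tame}. Then $G=m(D)g$ is bounded in $L^q$ for $1<q<\infty$, and $\ep|\nabla G|^2$ is bounded in $L^1$. Also,
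\[
\mathcal LG=m(D)f+[v_{\ep,j},m(D)\partial_j]g
\]
is bounded in $L^2L^{3/2}$ by \eqref{comm}. So $\xi F(G)$ is tame for every $\xi\in C_c^\infty(\Omega)$ and every smooth truncation $F$ of the identity. These sequences approximate $G$.
\end{proof}

For two sequences with values in the same Euclidean space, define the covariance and the variance by
\[
\langle X,Y\rangle=\ol{X\cdot Y}-\ol X\cdot\ol Y,\qquad\Var X=\langle X,X\rangle.
\]
They are functions of $(x,t)$. Let $\mathcal T=\Delta^{-1}\dv$ in $\R^3$. For a slow matrix-valued sequence $Y$, set
\[
\Pi Y=\nabla\mathcal T(Y-\ol Y).
\]
By Lemma \ref{slow}, $\Pi Y$ is slow. Its weak limit is zero, and $Y-\ol Y-\Pi Y$ is divergence free.

\begin{lem}\label{ident}
Let $g$ and $Y$ be slow. The following identities hold a.e.\ in $Q_T$.
\begin{enumerate}
\item[(i)] $\langle\nabla u,Y\rangle=0$, if $\dv Y=0$ in $\Omega$ and the sequence $u$ is bounded in $L^2H^1$.
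\item[(ii)] $\ol{g\,\dot\bd_\ep}=\ol g\,\dot\bd$.
\item[(iii)] $\ol{\tS_\ep:\Pi Y}=\ol{P_\ep\tr\Pi Y}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(Q_T)$. For (i), write $\iint\zeta\nabla u:Y=-\iint(u\otimes\nabla\zeta):Y$ and use the strong convergence of $Y$ in $L^2H^{-1}$.

By \eqref{bd} and \eqref{press}, the identities (ii) and (iii) are preserved under approximation in $\sup_\ep\|\cdot\|_{L^{\gamma+1}(Q_T)}$. We may therefore assume that $g$ and $Y$ are tame and satisfy \eqref{tame}. They then converge in $C_wL^q$ for every $1<q<\infty$.

(ii) Test \eqref{tame} with $\zeta\bd_\ep$:
\[
\iint\zeta g\,\dot\bd_\ep=-\iint(g\,\partial_t\zeta+g\bv_\ep\cdot\nabla\zeta+\zeta f)\bd_\ep+\ep\iint\nabla g\cdot\nabla(\zeta\bd_\ep).
\]
The last term is $O(\sqrt\ep)$. Moreover $g\bv_\ep\rightharpoonup\ol g\bv$, and $\bd_\ep\to\bd$ strongly in $L^2$. The limit of \eqref{tame} is $\partial_t\ol g+\dv(\ol g\bv)=\ol f$. Testing it with $\zeta\bd$ identifies the limit of the right-hand side as $\iint\zeta\ol g\,\dot\bd$.

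(iii) The field $\varphi=\mathcal TY$ converges to $\ol\varphi=\mathcal T\ol Y$ in $C_wW^{1,q}$ for every $1<q<\infty$, and hence uniformly. Its time derivative is bounded in $L^2(Q_T)$. With $f$ now denoting the source term for $Y$,
\[
\partial_t\varphi+\bv_\ep\cdot\nabla\varphi=\Psi+\ep\dv Y,\qquad\Psi=\mathcal Tf+[v_{\ep,j},\mathcal T\partial_j]Y.
\]
By \eqref{comm}, $\Psi$ is bounded in $L^2W^{1,3/2}$, while $\ep\dv Y\to0$ in $L^2(Q_T)$. Thus $\ol\Psi=\partial_t\ol\varphi+\bv\cdot\nabla\ol\varphi$.

By \eqref{bd}--\eqref{press} and mollification, $\zeta\varphi$ is an admissible test function in \eqref{a2}. It gives
\begin{align*}
\iint\zeta(\tS_\ep-P_\ep\tI):\nabla\varphi
={}&\iint\rho_\ep\bv_\ep\cdot\big(\zeta\Psi+\ep\zeta\dv Y+\varphi\,\partial_t\zeta\big)\\
&+\iint(\rho_\ep\bv_\ep\otimes\bv_\ep+P_\ep\tI-\tS_\ep):(\varphi\otimes\nabla\zeta)\\
&-\iint\zeta\varphi\cdot\big((\nabla\bd_\ep)^\top\bh_\ep+\ep\nabla\rho_\ep\cdot\nabla\bv_\ep\big).
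\end{align*}
The embedding $W^{1,3/2}(\Omega)\subset L^{2\gamma/(\gamma-1)}(\Omega)$ is compact. So \eqref{conv} implies $\iint\zeta\rho_\ep\bv_\ep\cdot\Psi\to\iint\zeta\rho\bv\cdot\ol\Psi$. The terms with a factor $\ep$ tend to zero. The others converge by \eqref{conv}, Proposition \ref{force}, the $L^1$ bound on the force, and the uniform convergence of $\varphi$.

Comparing with \eqref{limmom} tested with $\zeta\ol\varphi$, we obtain $\langle\tS_\ep-P_\ep\tI,\nabla\varphi\rangle=0$. This is (iii).
\end{proof}

\subsection{A substitute for the effective viscous flux}

Let $\nu=\nu_{x,t}$ be the Young measure of $\rho_\ep$. For continuous $b$ with $|b(s)|\le C(1+s^\gamma)$, \eqref{press} shows that $b(\rho_\ep)$ has the weak limit $\ol b=\int b\,d\nu$. We set
\[
\Var b=\frac12\int\!\!\int|b(s)-b(s')|^2\,d\nu(s)\,d\nu(s')\in[0,\infty].
\]
For bounded $b$ this is the variance of the sequence $b(\rho_\ep)$. Let $\omega^2\in L^1(Q_T)$ be the density of the absolutely continuous part of the weak-$*$ limit of $|\nabla\bv_\ep|^2+|\tS_\ep|^2$. For slow $X$ and $g$ we have, a.e.,
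\begin{equation}\label{cs}
\begin{gathered}
|\langle\nabla\bv_\ep,X\rangle|,\ |\langle\tS_\ep,X\rangle|\le\omega(\Var X)^{1/2},\\
|\langle b(\rho_\ep),g\rangle|\le(\Var b\,\Var g)^{1/2}\quad\text{where }\Var b<\infty.
\end{gathered}
\end{equation}
These follow from the Cauchy--Schwarz inequality on small balls and Lebesgue differentiation. An unbounded $b$ is first truncated, which does not increase $\Var b$. The truncation is then removed by \eqref{press}.

Since $P''$ degenerates at vacuum, we work with
\[
\tilde P(s)=P(s)+\frac{s^2}{1+s^2},\qquad g_M=\min\{\tilde P,M\}\quad(M\in\mathbb N).
\]
Put $V=\min\{1,\Var\rho_\ep\}$.

\begin{lem}\label{flux}
Almost everywhere in $Q_T$ we have $\Var P\le3\omega^2$ and
\begin{equation}\label{key}
\langle\dv\bv_\ep,g_M(\rho_\ep)\rangle\ge-C\Var(\tilde P-g_M)-C(1+|\nabla\bv|^2+|\dot\bd|^2)V,
\end{equation}
where $C$ is independent of $M$.
\end{lem}

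\begin{proof}
Let $\mathcal G$ be the linear space of the sequences $\Pi Y$. For $X\in\mathcal G$ write $\|X\|=(\ol{|X|^2})^{1/2}$, a function of $(x,t)$. By Lemma \ref{ident}(i), for $X\in\mathcal G$ and slow $Y$,
\begin{equation}\label{proj}
\ol{X:Y}=\ol{X:\Pi Y},\qquad\langle\nabla\bv_\ep,Y\rangle=\langle\nabla\bv_\ep,\Pi Y\rangle.
\end{equation}
Taking $X=\Pi Y$ shows that $\|\Pi Y\|^2\le\Var Y$.

\emph{Step 1: the variance of the pressure.} Let $g=\min\{P_\ep,M\}$. Since $\tr\Pi(g\tI)=g-\ol g$, Lemma \ref{ident}(iii) and \eqref{cs} give
\[
\Var g\le\langle P_\ep,g\rangle=\ol{\tS_\ep:\Pi(g\tI)}\le\omega(3\Var g)^{1/2}.
\]
The first inequality holds because $g$ and $P_\ep-g$ are nondecreasing functions of $\rho_\ep$. Letting $M\to\infty$, we get $\Var P\le3\omega^2$. This step is a pointwise version of the oscillation estimate in \cite{FNP}.

\emph{Step 2: the adjoint problem.} From now on $g=g_M(\rho_\ep)$, $\tA=\tA(\rho_\ep,\bd)$ and $\tB=\tB(\rho_\ep,\bd)$. These sequences are slow. A star denotes the adjoint.

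If $X\in\mathcal G$, then $X$ is a gradient, so $X^\top-(\tr X)\tI$ is divergence free. Lemma \ref{ident}(i) gives $\ol{X:X^\top}=\ol{(\tr X)^2}\ge0$. By \eqref{coer} with $z=0$,
\begin{equation}\label{korn}
\ol{\tA^*X:X}\ge c_0\ol{|X^{\rm sym}|^2}\ge\frac{c_0}2\|X\|^2.
\end{equation}
For a small constant $\theta>0$, define elements of $\mathcal G$ by
\[
X_0=0,\qquad Y_n=\Pi(g\tI-\tA^*X_n),\qquad X_{n+1}=X_n+\theta Y_n.
\]
Then $Y_{n+1}=Y_n-\theta\Pi(\tA^*Y_n)$. By \eqref{proj} and \eqref{korn},
\[
\|Y_{n+1}\|^2\le(1-c_0\theta+C\theta^2)\|Y_n\|^2.
\]
We fix $\theta$ so that this factor is less than one. Then $\|Y_n\|\to0$ a.e.

\emph{Step 3: conclusion.} By \eqref{proj},
\[
\langle\dv\bv_\ep,g\rangle=\ol{\tA\nabla\bv_\ep:X_n}-\nabla\bv:\ol{\tA^*X_n}+\langle\nabla\bv_\ep,Y_n\rangle.
\]
Since $\bd_\ep\to\bd$ in every $L^q$ with $q<\infty$, we may replace $\tS_\ep$ by $\tA\nabla\bv_\ep+\tB\dot\bd_\ep$ in Lemma \ref{ident}(iii). As $\tB^*X_n$ is slow, Lemma \ref{ident}(ii) then gives
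\[
\ol{\tA\nabla\bv_\ep:X_n}=\ol{P_\ep\tr X_n}-\dot\bd\cdot\ol{\tB^*X_n}.
\]
Using \eqref{proj} again, together with \eqref{korn} and \eqref{cs}, we find
\begin{align*}
\ol{P_\ep\tr X_n}&=\ol{\tA^*X_n:X_n}+\ol{Y_n:X_n}+\ol{(P_\ep-g)\tr X_n}\\
&\ge\frac{c_0}2\|X_n\|^2-C\|X_n\|\big(\|Y_n\|+(\Var(P-g_M))^{1/2}\big).
\end{align*}

A bounded Lipschitz function of $\rho_\ep$ has variance at most $CV$. Since $\ol{X_n}=0$, this gives
\[
|\ol{\tA^*X_n}|+|\ol{\tB^*X_n}|\le CV^{1/2}\|X_n\|,\qquad\Var(P-g_M)\le2\Var(\tilde P-g_M)+CV.
\]
We combine the last four displays and absorb the terms linear in $\|X_n\|$ by Young's inequality. The result is \eqref{key} with the additional error $C\|Y_n\|^2+\omega\|Y_n\|$. Let $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{dens}}

Define
\[
H(s)=s\int_0^s\frac{\tilde P(z)}{z^2}\,dz=\frac{P(s)}{\gamma-1}+s\arctan s,\qquad Z=\ol H-H(\rho).
\]
Since $H''(s)=\tilde P'(s)/s\ge c(1+s^{\gamma-2})$, Jensen's inequality gives
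\begin{equation}\label{Z}
\Var\rho_\ep+\big|\ol{\tilde P}-\tilde P(\rho)\big|\le CZ.
\end{equation}

We first show that $Z\in L^2(Q_T)$. Where $\ol P>0$, integrate the inequality $y^{1/\gamma}\ge1-|y-1|$, with $y=P(s)/\ol P$, against $\nu$. Then use $(1-a)_+^\gamma\ge1-\gamma a$. This yields
\begin{equation}\label{ZL2}
0\le\ol P-P(\rho)\le\gamma\int|P-\ol P|\,d\nu\le C\omega.
\end{equation}
Hence $0\le Z\le C(\omega+\rho)\in L^2(Q_T)$.

Let $H_M$ be defined like $H$, with $g_M$ in place of $\tilde P$. Then $H_M$ and $H-H_M$ are convex, $H_M'$ is bounded, $sH_M'-H_M=g_M$, and $H_M\uparrow H$. Test \eqref{a1} with $\phi H_M'(\rho_\ep)$, where $0\le\phi\in C_c^\infty(\R^3\times[0,T))$, and drop the term containing $H_M''$, which has a favorable sign. The sequence $H_M(\rho_\ep)$ is a multiple of $\rho_\ep$ plus a slow sequence, so it converges strongly in $L^2H^{-1}$. In the limit we get
\[
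\partial_t\ol{H_M}+\dv(\ol{H_M}\bv)+\ol{g_M(\rho_\ep)\dv\bv_\ep}\le0,
\]
with initial value $H_M(\rho_0)$.

We now use the lemma of DiPerna and Lions \cite{DL}: if $f\in L^2L^2$ and $\bv\in L^2H^1$, then the commutator of $f\mapsto\dv(f\bv)$ with mollification in $x$ tends to zero in $L^1$. It shows that $\rho\in C([0,T];L^1)$ is a renormalized solution of \eqref{mass}. In particular,
\[
\partial_tH_M(\rho)+\dv(H_M(\rho)\bv)+g_M(\rho)\dv\bv=0.
\]
Set $Z_M=\ol{H_M}-H_M(\rho)$. For $t<0$ put $Z_M=Z=0$, $\bv=\mathbf 0$ and $\rho=\rho_0$. Subtracting, and using \eqref{key} and \eqref{Z}, we obtain
\[
\partial_tZ_M+\dv(Z_M\bv)+\big(\ol{g_M}-g_M(\rho)\big)\dv\bv\le C\Var(\tilde P-g_M)+\Phi\min\{1,Z\}
\]
in $\mathcal D'(\R^3\times(-\infty,T))$. Here $\Phi=C(1+|\nabla\bv|^2+|\dot\bd|^2)1_{Q_T}\in L^1$.

Let $M\to\infty$. We have $0\le Z_M\le Z$ and $Z_M\to Z$ a.e. By Lemma \ref{flux} and \eqref{ZL2}, $|\ol{g_M}-g_M(\rho)|\le C(1+\omega)$. Also $\Var(\tilde P-g_M)$ tends to zero a.e.\ and is dominated by $\Var\tilde P\in L^1(Q_T)$. Dominated convergence and \eqref{Z} give
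\begin{equation}\label{Zeq}
\partial_tZ+\dv(Z\bv)\le CZ|\dv\bv|+\Phi\min\{1,Z\}.
\end{equation}

It remains to deduce that $Z=0$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,-2]$ and $\beta=1$ on $[-1,\infty)$. Put
\[
\beta_n(z)=\beta(n^{-1}\log z),\quad\beta_n(0)=0,\qquad w(s)=\frac{Ns}{N+s}.
\]
Then $0\le z\beta_n'(z)\le C/n$ and $\beta_n\to1_{\{z>0\}}$. Mollify \eqref{mass} and \eqref{Zeq} in $x$ and $t$, and apply the chain rule to $w(\rho)\beta_n(Z)$. Remove the mollification in $t$ first, and then the one in $x$ by the DiPerna--Lions lemma. For a.e.\ $t$ this yields
\[
\int_\Omega w(\rho)\beta_n(Z)(t)\le\frac{CN}n\iint(|\dv\bv|+\Phi)+\iint\frac{N\rho^2}{(N+\rho)^2}|\dv\bv|.
\]
Let $n\to\infty$ and then $N\to\infty$. The last integrand is dominated by $\rho|\dv\bv|\in L^1(Q_T)$ and tends to zero. So $Z=0$ a.e.\ on $\{\rho>0\}$. On $\{\rho=0\}$ the measure $\nu$ is the Dirac mass at zero, and $Z=0$ there too. By \eqref{Z}, $\Var\rho_\ep=0$. Since $\rho_\ep$ is bounded in $L^\gamma(Q_T)$ with $\gamma>2$, the proposition follows.\hfill$\Box$

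\section{Proof of Theorem \ref{main}}\label{s6}

Let $(\rho,\bv,\bd)$ be the limit in \eqref{conv}. It has the regularity and the initial values stated in (1). By Proposition \ref{dens} and \eqref{press}, $\ol P=P(\rho)$. Along a subsequence the coefficients in \eqref{law} converge boundedly a.e., so $\ol\tS$ and $\bh$ are given by \eqref{law}. Hence \eqref{limmom} is \eqref{mom}. The renormalized form of \eqref{mass} was obtained in Section \ref{s5}.

For the director equation we use Chen's argument \cite{Ch}. Let $\psi\in H^1(\Omega)$, with zero trace in the Dirichlet case. By \eqref{a3},
\[
\int_\Omega\partial_j\bd_\ep\cdot(\partial_j\psi\times\bd_\ep)=-\int_\Omega\bh_\ep\cdot(\psi\times\bd_\ep).
\]
This identity passes to the limit, and then holds for all such $\psi$ at a.e.\ time. Take $\psi=\bd\times\phi$, so that $\psi\times\bd=\phi-(\phi\cdot\bd)\bd$. Since $\bh\cdot\bd=0$ by \eqref{law}, we obtain the identity in (2). The Dirichlet condition is preserved by weak convergence in $H^1$.

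The energy is convex and weakly lower semicontinuous as a functional of $(\rho,\rho\bv,\bd)$. The nonnegative quadratic forms $\mathcal Q(\rho_\ep,\bd_\ep;\cdot)$ converge boundedly a.e. Thus (3) follows from \eqref{en}, first for a.e.\ $t$ and then for all $t$ by weak continuity. In addition, $\mathcal E$ is lower semicontinuous on $[0,T]$.

To prove (4), we pass to the limit in \eqref{stress} with the help of Proposition \ref{force}. This gives the identity in (4) for some measure $\mathfrak R$. Its total variation is bounded by a constant times the weak-$*$ limit of $|\nabla(\bd_\ep-\bd)|^2+\ep^{-2}(1-|\bd_\ep|^2)^2$. By \eqref{en} and lower semicontinuity, for every interval $J$,
\begin{equation}\label{R}
|\mathfrak R|(\Omega\times J)\le C_1\int_J(\mathcal E_0-\mathcal E(t))\,dt,
\end{equation}
where $C_1$ is an absolute constant.

We now restart the solution, as is done for the Euler system in \cite{FJL}. If $\mathcal E>\mathcal E_0-\sigma/C_1$ on $[0,T)$, then (4) follows from \eqref{R}. Otherwise, by lower semicontinuity, there is a first time $t_1>0$ with $\mathcal E(t_1)\le\mathcal E_0-\sigma/C_1$, and the bound in (4) holds on $(0,t_1)$. The triple $(\rho,\rho\bv,\bd)(t_1)$ satisfies \eqref{data}, and in the Dirichlet case $\bd(t_1)$ has the same trace as $\bd_0$. We take this triple as new initial data and repeat the construction.

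Each restart lowers the initial energy by at least $\sigma/C_1$, so the time $T$ is reached after finitely many steps. The concatenated solution is weakly continuous in time and satisfies (1)--(4). This proves Theorem \ref{main}.\hfill$\Box$

\end{document}
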